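# Monotone route to chaos under optimal nonlinear control of one-dimensional maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the optimal nonlinear feedback of de Sousa Vieira and Lichtenberg for concave unimodal maps with convex second derivative, a class which includes the logistic, sine and concave cubic maps. We prove that the kneading sequence and the topological entropy decrease monotonically with the gain, over its whole range, and increase monotonically with the system parameter. Each superstable cycle is met at most once, and transversally. The complete period doubling cascade therefore survives control, and increasing the gain never brings chaos back. An example shows that a negative Schwarzian derivative alone does not prevent control from creating chaos.

PACS: 05.45.Ac, 05.45.Gg

## 1 Introduction

Unstable periodic orbits of a chaotic system can be stabilized by feedback acting on a parameter [1] or on the state [2,3]. For a map $x_{n+1}=f(x_n)$, de Sousa Vieira and Lichtenberg [4] found a scheme, which they called optimal control, that leaves the system one-dimensional. It replaces $f(x)$ by $(1-k)f(x)+kx$, with gain $k\in[0,1)$, and is also known as prediction-based control [5].

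McGuire, Batchelor and Davies [6] asked whether this scheme preserves the period doubling route to chaos. They showed that a negative Schwarzian derivative persists for small $k$, and for all $k$ if $f'''\le0$. Liz and Franco [7] later gave conditions for global stability of the controlled fixed point. These results do not determine the order in which the higher cycles appear or disappear as $k$ varies.

That is a question of monotonicity, which can fail for unimodal families [8]. It holds for the quadratic family [9], where Tsujii [10] derived it from the sign of a sum along the critical orbit. Levin, Shen and van Strien [11] treated families such as $f+a$ and $af$ with suitable holomorphic extensions. Recently Smania [12] proved it for $|x|^\ell+c$, for all real $\ell>1$, by real methods. Control is a different kind of deformation, since it moves the turning point, changes the shape of the map, and raises one part of the graph while lowering another.

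Here we prove monotonicity in the gain for an explicit class of maps, which need be neither analytic nor symmetric. Two ideas come from [12]: to estimate the nonlinearity of inverse branches at a first return, and to do so by moving the end of an orbit segment until it meets an intermediate point. The proof in [12] rests on the sign of this nonlinearity. We allow either sign, prove a lower bound instead, and absorb the negative part with a test function.

## 2 Unimodal Maps with Optimal Control

Let $f$ be a $C^4$ function on $[0,1]$ with
$$f(0)=f(1)=0,\qquad \max f=1,\qquad f''<0\ \text{ on }(0,1),\qquad f''''\ge0. \tag{1}$$
Examples are $4x(1-x)$, $\sin\pi x$, and any concave cubic with this normalization. The controlled map, with system parameter $r$, is
$$F(x)=(1-k)\,r f(x)+kx,\qquad 0<r\le1,\quad 0\le k<1. \tag{2}$$
For the logistic map, (2) is a rescaled logistic map [6]. In general there is no such reduction.

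Let $c$ be the point where $F$ is largest, and put $c_n=F^n(c)$. The kneading sequence $K$ records whether $c_1,c_2,\dots$ lie left of, at, or right of $c$, by symbols L, C, R, and stops at the first C. Two sequences are compared at their first difference. The order there is L < C < R if the common initial word has an even number of R's, and the reverse otherwise. The topological entropy is a non-decreasing function of $K$ [9].

**Theorem.** *Assume (1). The kneading sequence and the topological entropy of $F$ are non-increasing in $k$ and non-decreasing in $r$. Whenever $c$ has least period $q$,*
$$\frac{\partial_k(c_q-c)}{(F^{q-1})'(c_1)}<0<\frac{\partial_r(c_q-c)}{(F^{q-1})'(c_1)}. \tag{3}$$

The first assertion follows from (3) in the usual way [10]. Let $r$ or $-k$ increase. The first $n$ symbols of $K$ are locally constant, except where $K=W\mathrm C$ with $W$ of length $q-1<n$. At nearby parameters they are those of $(W\mathrm L)^\infty$ or $(W\mathrm R)^\infty$, according to the sign of $c_q-c$. The denominator in (3) is positive exactly when $W$ has an even number of R's. So (3) says that the first $n$ symbols increase strictly on passing through this parameter. Hence $K$ is monotone, and each finite kneading sequence occurs at most once.

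Suppose now that the uncontrolled map $rf$ has positive entropy. For $k$ near 1 the map $F$ is increasing, and a smooth family realizes every kneading sequence between those at its ends [13]. Thus every superstable cycle whose kneading sequence precedes that of $rf$ occurs at exactly one gain. In particular, the superstable cycles of the period doubling cascade occur at unique gains
$$k_0>k_1>k_2>\cdots>0,$$
with period $2^n$ at $k_n$. The gains with positive entropy form a single interval starting at 0. Sections 3 to 6 prove (3).

## 3 Schwarzian derivative

Write $Sg=g'''/g'-\frac32(g''/g')^2$. Suppose $c<1$, and put
$$V=c_1-F,\qquad \omega=-F'',\qquad \psi(x)=\operatorname{sgn}(x-c)\sqrt{V(x)} .$$
Then $\psi$ is a $C^3$ diffeomorphism and $\omega$ is concave. We show that
$$S\psi\le0. \tag{4}$$
Since $SF=S\psi-\frac38(V'/V)^2$, this amounts to
$$\tfrac32\omega^2-V'\omega'\ \ge\ \tfrac38\,V'^4/V^2. \tag{5}$$

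By reflection we may take $c<x<1$. Put $\sigma=V'(x)$, and use $s=V'$ as the variable on $[c,x]$. The derivative $d(\omega^2)/ds=2\omega'$ is non-increasing, so $\omega^2$ lies below its tangent line $\ell(s)$ at $s=\sigma$. Write $\ell(0)=a^2=\omega^2-2\sigma\omega'$, with $a>0$ and $\omega,\omega'$ evaluated at $x$. Then
$$V(x)\ge\int_0^\sigma\frac{s\,ds}{\sqrt{\ell(s)}}=\frac{2\sigma^2(\omega+2a)}{3(\omega+a)^2}.$$
The left side of (5) is $\omega^2+a^2/2$. So (5) follows from
$$16(2\omega^2+a^2)(\omega+2a)^2-27(\omega+a)^4=(\omega-a)^2(5\omega^2+30\omega a+37a^2)\ge0 .$$

In particular $SF<0$ away from $c$, whatever the gain and the sign of $f'''$. The Schwarzian condition for period doubling therefore holds at every cycle.

## 4 Inverse Branches

In this section and the next, $c$ has least period $q\ge2$. Then $c_1>c$ and $F'(0)>1$. Measure distance from the critical value by setting
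$$T(z)=c_1-F(c_1-z),\qquad 0\le z\le Z:=c_1 .$$
The map $T$ is convex, vanishes at $z_c=c_1-c$, and has a repelling fixed point at $Z$. The critical cycle is the orbit of 0. It lies in the invariant interval $[0,M]$, where $M=T(0)$ and $z_c\le M<Z$.

By Singer's theorem [14,15], a non-repelling cycle of an interval map with negative Schwarzian derivative attracts a critical point or an endpoint. Hence every cycle of $T$ other than the critical one is repelling. We call the smallest point of such a cycle a *base*. A base $\tau$ satisfies $T^j(\tau)\ge\tau$ for all $j$. If $\tau<Z$, then $\tau<z_c\le M$.

Continue $T$ to $z<0$ by extending $|T'|^{-1/2}$ as a positive, non-decreasing, convex $C^2$ function. Then $T$ remains convex with $ST\le0$. It has a decreasing inverse $g_-$ and an increasing inverse $g_+$ on $[0,Z]$. For $t<0$ put $g_\pm(t)=z_c$.

A *branch* of length $m$ is a composition $h=g_{e_1}\circ\dots\circ g_{e_m}$. Its *tails* are the branches $g_{e_j}\circ\dots\circ g_{e_m}$ with $2\le j\le m$. Their values at $t$ are the intermediate points of the orbit from $h(t)$ to $t$. Changing the last sign $e_m$ gives the *partner* $h^*$. The *fold* of $h$ is the monotone function
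$$\tilde h(\zeta)=h(\zeta^2)\quad(\zeta\ge0),\qquad \tilde h(\zeta)=h^*(\zeta^2)\quad(\zeta\le0).$$
By (4) and the chain rule, $S\tilde h\ge0$ wherever the intermediate points are positive, provided that $\zeta^2\le M$ when the last factor is $g_-$. Equivalently, $U=|\tilde h'|^{-1/2}$ is concave there.

With $t=\zeta^2$ and $\zeta>0$, define
$$b_h(t)=-\frac{t\,h''(t)}{h'(t)}=\frac12+\frac{\zeta U'(\zeta)}{U(\zeta)} .$$
If $H(t)=t$, the chain rule gives
$$b_{E\circ H}(t)=b_H(t)+H'(t)\,b_E(t). \tag{6}$$

We say that $h$ has *space* $P>\zeta$ at $t$ if the tangent to $U$ at $\zeta$ is non-negative at $P$, that is,
$$b_h(t)\ge\frac12-\frac{\zeta}{P-\zeta}.$$
Concavity of $U$ has two consequences, as in the real Koebe principle [15]. Space $P$ at $t$ implies space $P$ at all smaller $t$. If $U$ is concave on $[-\zeta,\zeta]$, it also implies
$$b_{h^*}(t)\le\frac12+\frac{\zeta}{P+\zeta}. \tag{7}$$

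For $0\le\xi\le\eta$ and $0<\zeta\le\eta$ put
$$\Pi(\xi,\zeta,\eta)=\frac{3\zeta(3\eta-\xi)}{3\eta-3\xi+2\zeta},\qquad \Pi(\xi,\eta)=\Pi(\xi,\eta,\eta).$$
Having space $\Pi(\xi,\zeta,\eta)$ at $t=\zeta^2$ means exactly
$$b_h(t)\ge\frac{3(\xi-\zeta)}{2(3\eta-\zeta)}. \tag{8}$$
The function $\Pi(\xi,\zeta,\eta)$ is non-decreasing in $\zeta$. Since $3/\Pi(\xi,\eta)=3/\eta-4/(3\eta-\xi)$, the function $\Pi(\xi,\eta)$ is non-decreasing in both variables, and $\Pi(\eta,\eta)=3\eta$.

Call $t\in(0,Z]$ *admissible* for $h$ if every tail is at least $t$ at $t$.

**Lemma 1.** *The admissible points, if any, form an interval $(0,t_h]$, in whose interior every tail exceeds $t$. The point $t_h$ is a base, and is fixed by some tail if $m\ge2$. On $(0,t_h]$ the function $h(t)-t$ has at most one zero, where it changes from positive to negative.*

*Proof.* Let $t$ be admissible. Take the tails in order of increasing length, and then $h$ itself. If the shorter ones are positive on $(0,t]$, the next one, $H$, is smooth there. Any fixed point of $H$ in $(0,t]$ lies on a repelling cycle, so $|H'|<1$ at that point. Thus $H(s)-s$ has at most one zero, with negative slope. For a tail this gives $H(s)>s$ when $s<t$. Finally, either $t_h=Z$ or, by maximality, some tail fixes $t_h$. ∎

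**Lemma 2.** *Let $\tau$ be a base. If all tails of $h$ are at least $\tau$ at some $t\in[0,\tau)$, their folds are at least $\tau$ on $[-\sqrt\tau,\sqrt\tau]$.*

*Proof.* Again proceed by increasing length. The fold of a tail of length $j$ maps $(-\sqrt\tau,\sqrt\tau)$ onto an open interval which $T^j$ sends into $[0,\tau)$. This interval does not contain $\tau$, and it contains a point which is at least $\tau$. ∎

**Lemma 3.** *Let $G$ be a decreasing branch of length $l$, with a fixed point $p>0$ at which all its tails exceed $p$. Then $G^*$ fixes a base $\beta>p$, and the folds of the tails of $G$ are at least $\beta$ on $[-\sqrt\beta,\sqrt\beta]$. Every $z\in(p,\beta)$ satisfies $T^l(z)<z$, and $T^j(z)>p$ for $0<j<l$.*

*Proof.* The point $p$ is a base. By Lemma 2, applied just below $p$, the folds of the tails are at least $p$ on $[-\sqrt p,\sqrt p]$. Equality is impossible, since $T^j(p)>p$ for $0<j<l$. So $\tau=\min(t_G,t_{G^*})>p$, and $G^*(p)>p$.

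If $G^*(\tau)>\tau$, the base $\tau$ would equal $\tilde G(\zeta)$ with $\zeta^2<\tau$, giving $T^l(\tau)<\tau$. Hence $G^*$ has a fixed point $\beta\in(p,\tau]$. A point of $(p,\beta)$ is $\tilde G(\zeta)$ with $-\sqrt\beta<\zeta<\sqrt p$, and the statements about its orbit follow from the above and Lemma 1. They show that the cycle of $p$ avoids $(p,\beta)$. Lemma 2 with $t=p$ gives the remaining claim. ∎

Call $h$ a *return branch* if $h(t)\le t$ for some admissible $t$. By Lemma 1 this is equivalent to $h(t_h)\le t_h$. Put
$$\lambda_h(t)=\min\bigl\{t,\ \max\{0,h(t),h^*(t)\}\bigr\},$$
which is non-decreasing in $t$. The main estimate is the following.

**Proposition 4.** *If $h$ is a return branch and $t$ is admissible, then*
$$b_h(t)\ge-\tfrac34\Bigl(1-\sqrt{\lambda_h(t)/t}\,\Bigr). \tag{9}$$

*Proof.* We use induction on the length. For length one, $b_h\ge0$ because $T$ is convex.

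For greater length, (9) says that $h$ has space $\Pi(\sqrt{\lambda_h(t)},\sqrt t)$ at $t$. This quantity is non-decreasing in $t$, so it suffices to take $t=t_h$. (If the last factor is $g_-$, then $t_h\le g_-(t_h)\le M$, so $U$ is concave in the range needed.)

Suppose first that an increasing tail $H$ fixes $t$, and write $h=E\circ H$. Both factors are shorter return branches. Since $\lambda_H(t)=t$, we have $b_H(t)\ge0$. Since $H^*(t)\le t$, we have $\lambda_h(t)\le\lambda_E(t)$. Now (9) follows from (6) and $0<H'(t)<1$.

Otherwise, let $G$ be the shortest tail fixing $p=t_h$. It is decreasing. Any other tail fixing $p$ would be a power of $G$, and then $G^2$ would be an increasing tail fixing $p$. So $h=E\circ G$, where $E(p)\le p$ and all tails of $E$ and $G$ exceed $p$ at $p$. Rescale so that $p=1$, take $l$ and $\beta$ from Lemma 3, and put
$$d=2|G'(1)|<2,\qquad e=1-2b_G(1),\qquad \hat z=G^*(1),\qquad z_*=G(\hat z).$$

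*Step 1.* We show that, for every $\delta\ge\delta_*:=1-\sqrt{\max(z_*,0)}$,
$$b_G(1)-\tfrac d2\bigl(\tfrac34+\tfrac3{16}\delta\bigr)\ge-\tfrac34\delta. \tag{10}$$
With $\Delta=3d-4(1-e)$, this reads $\Delta\le\delta(6-\frac34d)$.

By induction $b_G(1)\ge0$, so $e\le1$. The function $U$ of $\tilde G$ lies below its tangent $U(1)\bigl(1-\frac e2(\zeta-1)\bigr)$. This gives $e>-1$ and, on integrating $U^{-2}$,
$$|\tilde G(\zeta)-1|\ge\frac{d\,|\zeta-1|}{1-\frac e2(\zeta-1)},\qquad -\sqrt\beta\le\zeta\le\min(\sqrt\beta,\sqrt M). \tag{11}$$
Taking $\zeta=-1$ gives $\hat z\ge1+2d/(1+e)$. Hence $\sqrt{\hat z}-1\ge 2d/(4+ed)$, because
$$(4+ed)^2-(1+e)\bigl(8+2d(1+e)\bigr)=8(1-e)-2d(1-e)^2+e^2d^2\ge0 .$$
If $z_*>0$, then $\zeta=\sqrt{\hat z}$ is in the range of (11), and we obtain $z_*\le1-d^2/2$. So in all cases $\delta_*\ge d^2/4$, and $\delta_*=1$ if $d\ge\sqrt2$.

Suppose $l\ge2$, and put $s=\sqrt\beta$. As $\lambda_G(\beta)=\beta$, the induction hypothesis gives $G$ space $3s$ at $\beta$, and hence at 1. Thus $e\le2/(3s-1)$. Taking $\zeta=-s$ in (11) gives $d\le(s-1)\bigl(1+\frac e2(s+1)\bigr)$. If $e>0$ we insert $s\le(2+e)/(3e)$ and find
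$$9de\le4(1-e)(2+e),$$
which is also true for $e\le0$. In terms of $\Delta$ this is $3\Delta+\frac34d\Delta+\frac14\Delta^2\le\frac92d^2$. Therefore
$$\Delta\le\frac{6d^2}{4+d}\le\frac{d^2}4\Bigl(6-\frac34d\Bigr),$$
which proves (10).

Suppose $l=1$. Then $b_G(M)\ge0$, so $e\le2/(3\sqrt M-1)$. Convexity of $T$ gives $M\ge1+2/d$.

- If $d\le\sqrt2$, then $e\le5/9$. So $\Delta\le3d-\frac{16}9\le\frac{d^2}4(6-\frac34d)$, because $3d(1-d/4)^2\le\frac{16}9$.
- If $d>\sqrt2$, then $e\le5/8$ and $\delta_*=1$. So $\Delta\le3d-\frac32\le6-\frac34d$.

*Step 2.* We decompose $E$. The orbit of $E(1)\le1$ stays above 1 until it arrives at 1. Let $E_0$ be the branch traced up to the first positive time at which this orbit is below $\beta$. By Lemma 3, the rest of the orbit consists of blocks of length $l$ from $(1,\beta)$ to $[1,\beta)$, and each block follows $G^*$. Thus $E=E_0\circ(G^*)^n$ with $n\ge0$.

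By Lemmas 2 and 3, the images of $(-\sqrt\beta,\sqrt\beta)$ under $\tilde E_0$ and $\tilde G$ consist of points whose next visit to $[0,\beta)$ is along the respective fold. These images are therefore disjoint unless $E_0$ is $G$ or $G^*$. The second image is $(G(\beta),\beta)$, and $E_0=G^*$ is excluded by $E(1)\le1$. Two cases remain.

- (a) $E_0=G$. Put $\lambda=\max(z_*,0)$.
- (b) The image under $\tilde E_0$ lies below $G(\beta)<z_*$. Put $\lambda=\lambda_{E_0}(\beta)\le\max(z_*,0)$.

In case (b) we have $\beta\le M$, since $\beta=Z$ would force both $E_0$ and $G$ to have length one.

*Step 3.* Let $\delta=1-\sqrt\lambda\ge\delta_*$ and $P=\Pi(\sqrt\lambda,1)=(6+3\delta)/(2+3\delta)$. Space $P$ at 1 means $b(1)\ge-\frac34\delta$. Put $h_j=E_0\circ(G^*)^j\circ G$ for $j\ge0$, and $h_{-1}=E_0^*$. Then $h_{j-1}$ is the partner of $E_j=E_0\circ(G^*)^j$.

If $h_{j-1}$ has space $P$ at 1, then (7) gives
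$$b_{E_j}(1)\le\frac{3+3\delta}{4+3\delta}\le\frac34+\frac3{16}\delta .$$
By (6) and (10), $h_j$ then has space $P$ at 1.

In case (a) this induction starts at $h_0=G^2$, for which $b_{h_0}(1)=(1-d/2)\,b_G(1)\ge0$. In case (b) it starts at $h_{-1}$. This is a return branch shorter than $h$, so it has space $\Pi(\sqrt\lambda,\sqrt\beta)\ge P$ at $\beta$, and hence at 1.

Thus $b_h(1)\ge-\frac34\delta$. If $h\ne G^2$, both $h(1)=E(1)$ and $h^*(1)=E(\hat z)$ are at most $\lambda$, and (9) follows. If $h=G^2$, we have seen that $b_h(1)\ge0$. ∎

## 5 Sums along the Critical Orbit

We first pass from Proposition 4 to first returns to an arbitrary interval $[0,y]$.

**Lemma 5.** *Let $0<y\le M$. Suppose that $x\in[0,y]$ first returns to $[0,y]$ at $t>0$, along the branch $h$. Then (8) holds with $\xi=\sqrt x$, $\zeta=\sqrt t$ and $\eta=\sqrt y$.*

*Proof.* If $h$ has length one, then $b_h(y)\ge0$, so $h$ has space $3\eta\ge\Pi(\xi,\zeta,\eta)$.

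Otherwise $t$ is admissible, and we put $\tau=t_h$. If $x\le\tau$, then $h$ is a return branch. Indeed, $h(\tau)>\tau$ would give $\tau=h(t')$ with $t'<\tau$, which is impossible for a base. Proposition 4 then gives $h$ space $\Pi(\xi,\sqrt\tau)$. This finishes the proof when $\tau\ge y$.

Suppose $\tau<y$. Every tail exceeds $y$ at $t$, so any tail fixing $\tau$ is decreasing. As before, $h=E\circ G$ with $G$ as in Lemma 3 and $p=\tau$. Moreover $y<G(t)<\beta$. A point of $(p,y]$ returns to $[0,y]$ within $l$ steps, so $x\le p$. Rescale so that $p=1$. It remains to prove $\Pi(\xi,1)\ge\Pi(\xi,\zeta,\eta)$.

For $0<\zeta\le1$, the tangent at $\zeta$ to the function $U$ of $\tilde G$ is positive at $-\zeta$. This says that $t|G'(t)|$ increases on $(0,1]$. Hence $|G'(t)|\le1/t\le1/t^2$ and $G(t)\le1/t$, so that $1<\eta\le1/\zeta$. Now
$$\frac3{\Pi(\xi,\zeta,\eta)}=\frac1\zeta+\frac{2(\zeta-\xi)}{\zeta(3\eta-\xi)} .$$
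If $\zeta\le\xi$, this is at least its value at $\eta=1$, which is at least $3/\Pi(\xi,1)$. If $\zeta>\xi$, it is at least its value at $\eta=1/\zeta$. That value exceeds $3/\Pi(\xi,1)$ by
$$(1-\zeta)\left[\frac1\zeta-\frac{2(3-\xi^2)}{(3-\xi)(3-\xi\zeta)}\right],$$
which is non-negative because $(3-\xi)^2-2(3-\xi^2)=3(1-\xi)^2$. ∎

For $0\le n<q$ put $z_n=T^n(0)$ and $a_n=1/(T^n)'(0)$, and define
$$\Psi(y)=\sum_{z_n\le y}a_n .$$
For maps of constant slope, sums of this kind give the invariant density [16]. Here they are not a density, but they keep their sign.

**Proposition 6.** *$\Psi(y)\ge0$ for all $y$.*

*Proof.* List the critical cycle as $0=y_0<y_1<\dots<y_{q-1}=M$. We have $\Psi(y_0)=1$, and proceed by induction. Fix $y=y_i>0$, and take the test function
$$w(z)=z\Bigl(1-\frac{\sqrt z}{3\eta}\Bigr),\qquad \eta=\sqrt y .$$
For $x\in[0,M]$, put $u_N(x)=w(t)h'(t)$ if the next visit of $x$ to $[0,y]$ occurs within $N$ steps, at $t>0$, along the branch $h$. Otherwise put $u_N(x)=0$. Let $u=u_q$ and $D=w-u$.

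If $n<n'$ are consecutive visits of the critical orbit to $[0,y]$, then $a_nu(z_n)=a_{n'}w(z_{n'})$. At the first visit $w=0$, and at the last $u=0$. Hence $\sum_{z_n\le y}a_nD(z_n)=0$. Summation by parts gives
$$\Psi(y)D(y)=\sum_{j<i}\Psi(y_j)\bigl[D(y_{j+1})-D(y_j)\bigr].$$
It suffices to show that $D(y)>0$ and that $D$ is non-decreasing on $[0,y]$.

The first claim is clear unless $y$ returns at some $t=\zeta^2>0$ along an increasing branch $h$. In that case $t<y$, since the orbit of $y$ passes through 0. Lemma 1 then gives $h(0)\ge0$, and Lemma 5 gives $h$ space $3\eta$ at $t$. So $U(\zeta')\le U(\zeta)(3\eta-\zeta')/(3\eta-\zeta)$ for $0<\zeta'<\zeta$. Integrating $U^{-2}$, we get
$$y\ge h(t)-h(0)\ge\tilde h'(\zeta)\,\frac{\zeta(3\eta-\zeta)}{3\eta}=2u(y).$$
Thus $u(y)\le y/2<2y/3=w(y)$.

For the second claim, note that $D$ is piecewise $C^1$ with finitely many pieces. On pieces without a return, $D'=w'>0$. On the others,
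$$D'(x)=w'(x)-w'(t)+b_h(t)\frac{w(t)}t=\frac{\zeta-\xi}{2\eta}+b_h(t)\Bigl(1-\frac\zeta{3\eta}\Bigr),$$
which is non-negative by Lemma 5.

At points returning to 0, $u$ is continuous, because $w(t)h'(t)=O(\sqrt t)$. The only jumps are at points $x=h(y)$ which return exactly to $y$, after $j\le q$ steps. There $u$ takes the value $h'(y)w(y)$, which is also its limit from the side where $T^j<y$. The function $u_{q-j}$ is continuous at $y$, because $y$ returns strictly below $y$. So the limit from the other side is $h'(y)u_{q-j}(y)$. For either orientation of $h$, the jump of $D$ is
$$|h'(y)|\,\bigl(w(y)-u_{q-j}(y)\bigr).$$
This is positive, since $u_{q-j}(y)$ is either 0 or $u(y)$. ∎

## 6 Dependence on the Gain

We now prove (3). Let a dot denote a parameter derivative, and put $X=\dot F$ and $\nu=X(c)/c_1$. Define
$$A(x)=\nu x+\frac{X(x)-\nu F(x)}{F'(x)} .$$
The numerator vanishes at $c$, so $A$ is continuous there, with $A(c)=\nu c+X'(c)/F''(c)=\nu c-\dot c$. The quantities $\epsilon_n=\dot c_n-\nu c_n$ satisfy
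$$\epsilon_1=0,\qquad \epsilon_{n+1}=F'(c_n)\bigl(\epsilon_n+A(c_n)\bigr)\quad(1\le n<q).$$
Also $\dot c_q-\dot c=\epsilon_q+A(c)$. Therefore
$$\frac{\dot c_q-\dot c}{(F^{q-1})'(c_1)}=\sum_{n=1}^q\frac{A(c_n)}{(F^{n-1})'(c_1)} . \tag{12}$$
For $q\ge2$, summation by parts turns the right side into
$$\Psi(M)A(c_2)+\sum_{j=0}^{q-2}\Psi(y_j)\bigl[A(c_1-y_j)-A(c_1-y_{j+1})\bigr].$$
By Proposition 6 and $\Psi(y_0)=1$, this is positive provided that
$$A(0)=0,\qquad A'\ge0\ \text{ on }(0,c),\qquad A'>0\ \text{ on }(c,c_1). \tag{13}$$

The parameter derivatives of (2) are
$$-\partial_kF=\frac{F-x}{1-k},\qquad \partial_rF=\frac{(1-k)F+k(F-x)}r .$$
Since (12) is linear in $X$, we need only consider $X=F$ and $X=F-x$. For $X=F$ we have $A(x)=x$. For $X=F-x$, put $\mu=c/c_1$. Then
$$A=(1-\mu)x+\frac{\mu F-x}{F'},\qquad F'^2A'=F'(F'-1)+\omega\,(\mu F-x).$$
If $q=1$, the sum (12) is $A(c)$, which equals $c$ or $1/\omega(c)$ and is positive. Let $q\ge2$, so that $\mu<1$, and let us verify (13) for $X=F-x$.

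Clearly $A(0)=0$. Where $F'\ge1$ we have $x<c$, so concavity gives $\mu F\ge x$ and $A'\ge0$.

The region $F'<1$ is an interval $x>x_*$, with $F'(x_*)=1$. On it the ratio $\rho=\omega/(1-F')$ is non-increasing. Indeed $\rho'$ has the sign of $\omega'(1-F')-\omega^2$. This is negative if $\omega'(x)\le0$, and if $\omega'(x)>0$ the concavity of $\omega$ gives
$$\omega'(x)\bigl(1-F'(x)\bigr)=\omega'(x)\int_{x_*}^x\omega\le\int_{x_*}^x\omega\omega'\le\tfrac12\omega(x)^2 .$$
Hence, on either side of $c$,
$$\mu F-x=(c-x)-\mu(c_1-F)>\int_x^c(1-F')=\int_x^c\frac\omega\rho\ \ge\ \frac{F'(x)}{\rho(x)} .$$
Multiplying by $\omega(x)$ gives $\omega(\mu F-x)>F'(1-F')$, so $A'>0$. This proves (13) and completes the proof of the Theorem.

## 7 Chaos Created by Control

The condition on $f''''$ cannot be replaced by the conditions $Sf<0$ and $f'''\le0$ of [6]. For large $N$ consider
$$f_N(x)=\rho_N\,(2x-x^2-x^N),\qquad \rho_N=1-\frac{\log N-9}N .$$
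This is a concave unimodal map of $[0,1]$ with $f_N'''\le0$. Where $f_N'>0$, clearly $Sf_N<0$. Where $f_N'<0$,
$$f_N'f_N'''\le\rho_N^2N^2(N-1)(N-2)x^{2N-4}<f_N''^2,$$
so again $Sf_N<0$. By [6], all the controlled maps $(1-k)f_N+kx$ have negative Schwarzian derivative.

Put $x=1-(\log N+y)/N$. In the coordinate $y$, the controlled map converges as $N\to\infty$, in $C^1$ on compact sets, to
$$\gamma_k(y)=ky+(1-k)(e^{-y}-9).$$

Take $k=0$. The bound $f_N\le\rho_N$ says that all images have $y\ge-9$. For large $N$, the interval $-9\le y\le e^9$ is therefore invariant and contains the critical value, and $f_N$ is decreasing on it. So $f_N$ has kneading sequence $\mathrm R^\infty$ and zero entropy.

Take $k=\frac12$, and write $\gamma=\gamma_{1/2}$. Then $\gamma(0)=-4$, $\gamma^2(0)>20$ and $\gamma^3(0)>0$. So there is a point $a\in(0,\gamma^2(0))$ with $\gamma(a)=0$, and it satisfies
$$\gamma^2(a)<\gamma(a)<a<\gamma^3(a).$$
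The signs of the three iterates of 0 persist for large $N$, so the same argument applies to the controlled map. By the theorem of Li and Yorke [17], these inequalities give cycles of every period. Thus $f_N$ is not chaotic, but becomes chaotic under control with gain $\frac12$.

## 8 Conclusion

For concave unimodal maps with convex second derivative, optimal control preserves the whole kneading order of the route to chaos, at every gain. Raising the gain removes the superstable cycles one after another, each at a single value of $k$ and with non-zero speed, and the entropy never increases. At fixed gain, raising the system parameter passes through these cycles in the opposite order. For this class, that confirms and extends the expectation of [6], which rested on the local condition for period doubling. Section 7 shows that the local condition alone does not give a monotone route.

The fourth derivative of $f$ was used in only two places: the inequality $S\psi\le0$, and the monotonicity of $\omega/(1-F')$. The theorem holds for any concave family (2) with these two properties.

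We have not excluded an interval of gains sharing one non-periodic kneading sequence, nor shown that the multiplier is monotone within a periodic window. Linear delayed feedback, which produces two-dimensional Hénon-like maps [6], lies outside the present method.
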